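\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\newcommand{\heading}[1]{\medskip\par\noindent\textbf{#1}}
\newcommand{\brep}{\textsc{BoundRep}}
\newcommand{\CIRCLE}{\mathsf{CIRCLE}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\calC}{\mathcal C}
\newcommand{\calN}{\mathcal N}

\title{The Complexity of Bounded Representations\\ of Circle Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\emph{The bounded representation problem} generalizes both recognition and partial representation extension. For circle graphs, the input is a graph in which some vertices are given two arcs of a circle. The task is to represent the graph by chords so that the chord of each such vertex joins its two arcs. The complexity of this problem was raised in 2013 by Chaplick, Fulek and Klav\'ik, and by Balko, Klav\'ik and Otachi. We settle it and find a sharp threshold. Our main result is a polynomial-time algorithm for all instances in which the two arcs of each vertex are disjoint and no arc is longer than a quarter of the circle. The problem becomes \NP-complete if one quarter is replaced by any larger constant. If the two arcs of a vertex may intersect, it is \NP-complete for arbitrarily short arcs. Our algorithm also solves the bounded representation problem for permutation graphs, with no restriction on the bounds.
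\end{abstract}

\section{Introduction}

A graph with a geometric representation usually has many of them, and a recognition algorithm returns an arbitrary one. \emph{Restricted representation problems} ask for a representation that agrees with some information given in advance. In the partial representation extension problem, this information is exact: some objects are already drawn. In this paper the information is approximate, and we only know a range for each endpoint. We determine how wide these ranges can be before the problem becomes hard for circle graphs.

\heading{Circle Graphs.}
A \emph{representation} of a graph assigns to its vertices chords of a circle, with pairwise distinct endpoints, so that two chords cross exactly when their vertices are adjacent. Graphs having a representation are called \emph{circle graphs}, and they go back to Even and Itai~\cite{EI}. The first polynomial-time recognition algorithms are due to Naji~\cite{Naji}, Bouchet~\cite{Bouchet}, and Gabor, Supowit and Hsu~\cite{GSH}. Almost linear time was reached in~\cite{GPTC}, and linear time recently by Paul and Rutter~\cite{PR}.

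\heading{The Partial Representation Extension Problem.}
This problem was introduced for interval graphs in~\cite{KKV}, and solved for permutation graphs in~\cite{KKKW}. For circle graphs, Chaplick, Fulek and Klav\'ik~\cite{CFK} gave an $O(n^3)$ algorithm, which Br\"uckner, Rutter and Stumpf~\cite{BRS} improved to almost linear time. For circular-arc graphs the problem is \NP-complete~\cite{FRSZ}.

\heading{Bounded Representations.}
Klav\'ik et al.~\cite{KKORSSV} introduced the bounded representation problem and proved it \NP-complete for unit interval graphs. They listed circle, circular-arc and permutation graphs as open cases. Balko, Klav\'ik and Otachi~\cite{BKO} solved the problem in polynomial time for interval and proper interval graphs. The case of circle graphs is posed again in~\cite[Problem~2]{BKO} and in the conclusions of~\cite{CFK}. Since bounds may be single points, hardness for circular-arc graphs follows from~\cite{FRSZ}. To our knowledge, the other two cases have remained open.

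\heading{The Structure of Representations.}
Split decomposition cuts a circle graph into pieces, and all representations arise by permuting and flipping these pieces~\cite{Courcelle,GPTC,CFK,BRS}. A pre-drawn chord tells us where its piece belongs, and the algorithms of~\cite{CFK,BRS} rely on this. With bounds, a piece may fit into several distant places, and linearly many pieces may compete for them. We show that for arcs of at most a quarter of the circle, the possible places of a piece are strongly related. Apart from a bounded number of exceptions at each node of the decomposition, a piece with two places can either be shrunk so that it obstructs nothing, or its two places lie in perpendicular directions. We resolve the second kind of choice by sweeping the circle in two perpendicular directions at once.

\heading{Our Results.}
The circle has length $1$. Arcs in the input are closed, have rational ends, and may be single points.

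\begin{center}
\begin{tabular}{rp{11.5cm}}
\textbf{Problem:} & Bounded Representation -- $\brep(\CIRCLE)$\\
\textbf{Input:} & A graph $G$ and, for some of its vertices $v$, two arcs $A_v$ and $A'_v$.\\
\textbf{Output:} & Does $G$ have a representation in which the chord of each such $v$ has one endpoint in $A_v$ and the other in $A'_v$?
\end{tabular}
\end{center}

The vertices that have arcs are called \emph{bounded}. An instance is \emph{separated} if $A_v\cap A'_v=\emptyset$ for every bounded vertex $v$. Arcs of different vertices may intersect arbitrarily. The structural results of Section~\ref{sec:structure} lead in Section~\ref{sec:algorithm} to our main theorem.

\begin{theorem}\label{thm:main}
The problem $\brep(\CIRCLE)$ can be solved in polynomial time for separated instances in which every arc has length at most $1/4$.
\end{theorem}

Extending a representation of an induced subgraph is the special case of arcs of length $0$. In Section~\ref{sec:hardness}, we show that the constant cannot be increased and that separation cannot be dropped.

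\begin{theorem}\label{thm:long}
For every $\lambda>1/4$, the problem $\brep(\CIRCLE)$ is \NP-complete for separated instances in which every arc has length at most $\lambda$. This holds even for complete multipartite graphs with parts of size at most two.
\end{theorem}

\begin{theorem}\label{thm:overlap}
For every $\lambda>0$, the problem $\brep(\CIRCLE)$ is \NP-complete for instances whose arcs all lie in one arc of length at most $\lambda$. This holds even for complete multipartite graphs with parts of size at most three.
\end{theorem}

A \emph{permutation graph} is an intersection graph of segments, with distinct endpoints, joining two parallel lines. Here a bound consists of one interval on each line.

\begin{corollary}\label{cor:perm}
The bounded representation problem for permutation graphs can be solved in polynomial time.
\end{corollary}

\section{Definitions and Preliminaries}\label{sec:prelim}

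Until the end of Section~\ref{sec:algorithm}, we consider an instance as in Theorem~\ref{thm:main} with $n$ vertices. We identify the circle with $\mathbb R/\mathbb Z$, oriented clockwise.

\heading{Words.}
A word \emph{represents} $G$ if it contains every vertex twice, and two vertices alternate in it exactly when they are adjacent. Such words are obtained by reading the endpoints of a representation around the circle. The reversal of a word $\pi$ is denoted by $\pi^R$. Distinct components never interleave: a representing word has no subsequence $uxvy$ with $u,v$ in one component and $x,y$ in another~\cite{CFK}.

\heading{Split Trees.}
A \emph{split} of a connected graph is a partition of its vertices into two sets of size at least two such that the edges between them form a complete bipartite graph. A connected graph with at least five vertices and no split is \emph{prime}. Cunningham's decomposition~\cite{Cunningham} encodes a connected graph $G$ by its \emph{split tree}, which can be computed in polynomial time. The leaves of this tree are the vertices of $G$. Each inner node carries a graph whose vertices are the tree edges at that node. This graph is prime, complete, or a star.

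Root the tree at a leaf $r$, and identify every other node with the set $U$ of leaves below it. If $U$ has children $U_1,\dots,U_m$, we denote its graph by $\Gamma_U$ and the vertices of this graph by $0,1,\dots,m$, where $0$ stands for the parent. The \emph{shares} of $U$ are pairs of words, called \emph{halves}, defined as follows. (We borrow the name from knot theory; see~\cite{CL}.)
\begin{itemize}
\item A leaf $v$ has the single share $(v,v)$.
\item For an inner node $U$, choose a word $0\omega0\omega'$ representing $\Gamma_U$ and a share $(\alpha_i,\beta_i)$ of each $U_i$. In the pair $(\omega,\omega')$, replace the first occurrence of each $i$ by $\alpha_i$ and the second by $\beta_i$. The result is a share of $U$.
\end{itemize}

We use the following known description of all representations. Part~(a) is the rooted form of the fact that representations of $G$ are exactly the compositions of representations of the nodes of its split tree; see~\cite[Section~3.2]{GPTC} and~\cite{Courcelle,BRS}. Part~(b) is from~\cite{Bouchet,GSH}.

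\begin{proposition}\label{prop:split}
Let $G$ be a connected circle graph with at least two vertices.
\begin{enumerate}
\item[(a)] The words that represent $G$ and start with $r$ are exactly the words $r\alpha r\beta$, where $(\alpha,\beta)$ is a share of $V(G)\setminus\{r\}$.
\item[(b)] A prime graph $\Gamma_U$ has a unique representing word up to cyclic shifts and reversal, and this word can be found in polynomial time. In particular, it has at most four representing words of the form $0\omega0\omega'$.
\end{enumerate}
\end{proposition}

Call a vertex of $U$ \emph{long} if it has a neighbor outside $U$, and \emph{short} otherwise. By (a) and the connectivity of $G$, in every share of $U$ a long vertex occurs once in each half, and a short vertex occurs twice in the same half.

\heading{Open Arcs.}
We may assume that all arcs are open. To see this, reject the instance if two single-point arcs coincide. Otherwise, choose $\delta>0$ so that distinct ends of arcs are more than $10\delta$ apart. Replace each arc $\{p\}$ by $(p-\delta,p+\delta)$, and each other arc $[p,q]$ by $(p+2\delta,q-2\delta)$. The instance remains separated and its arcs have length at most $1/4$.

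Given a solution of the old instance, perturb it so that the endpoints assigned to arcs of positive length lie in their interiors. Then push every endpoint whose distance from an end of an old arc is in $(0,3\delta)$ away to distance $3\delta$. Coinciding endpoints can be pulled apart in their original order, so we get a solution of the new instance. Conversely, take a solution of the new instance. For each arc $\{p\}$, move its endpoint to $p$ by a homeomorphism that is the identity outside $(p-2\delta,p+2\delta)$. Every other endpoint in this range is assigned to an arc containing the whole range, so we get a solution of the old instance.

\heading{Drawings.}
The points $0$, $1/3$ and $2/3$ are called \emph{guards}, and the three open arcs between them are \emph{sectors}. Every arc of the instance contains at most one guard. Hence it meets each sector in a connected set.

Let $Y\subset(0,1)$ be a finite set of \emph{positions} containing no guard. A \emph{drawing} of a word assigns non-decreasing positions to its letters, so that every bounded vertex of the word gets one position in each of its arcs. A drawing of a graph is a drawing of a word representing it.

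The guards and the ends of the arcs cut the circle into at most $4n+3$ open cells. If $Y$ contains one point of each cell, then the instance has a solution if and only if $G$ has a drawing. Indeed, the endpoints of a solution can be perturbed into the cells and then moved to the chosen points, and equal positions of a drawing can be pulled apart. All arguments below work for an arbitrary $Y$, which we need in Section~\ref{sec:disconnected}.

An \emph{interval} is a set $[a,b]$ with $a\le b$ and $a,b\in Y$. We write $I\le J$ if $\max I\le\min J$. An interval is \emph{heavy} if it contains a guard, and \emph{light} otherwise. Among intervals with disjoint interiors, at most two are heavy.

A node $U$ \emph{fits} a pair of intervals $I\le J$ if, for some share $(\alpha,\beta)$ of $U$, the word $\alpha\beta$ has a drawing with $\alpha$ in $I$ and $\beta$ in $J$. The \emph{table} $T(U)$ is the set of all pairs that $U$ fits.

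\section{Structure of Bounded Representations}\label{sec:structure}

Each result of this section takes two drawings of the same piece of $G$ and either produces a better one, or restricts how the two can lie. We treat nodes of the split tree in Sections~\ref{sec:light} and~\ref{sec:two}, and components in Section~\ref{sec:components}.

\subsection{Drawings in Light Intervals}\label{sec:light}

Suppose that a subword is drawn inside a sector, and let $K$ be an interval of this sector meeting all arcs used by the subword. To \emph{clamp} the subword to $K$ means to move each of its positions to the nearest point of $K$. The positions remain non-decreasing. They also remain in their arcs, because each arc meets the sector in a connected set.

\begin{lemma}\label{lem:gap}
Let $I\le J$ be light intervals and let $v$ be a bounded vertex. It is not possible that both arcs of $v$ meet both $I$ and $J$.
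\end{lemma}

\begin{proof}
The complement of $A_v\cup A'_v$ has two components. An interval meeting both arcs contains one of these components in its interior. Since $I$ and $J$ have disjoint interiors, they would contain both components. All three guards would then lie in $A_v\cup A'_v$, but each arc contains at most one.
\end{proof}

\begin{lemma}\label{lem:min}
Let $U$ be a node and let $\sigma,\sigma'$ be sectors, possibly equal. The set of quadruples $(a,b,c,d)$ with $a,b\in\sigma$, $c,d\in\sigma'$ and $([a,b],[c,d])\in T(U)$ is closed under coordinatewise minimum.
\end{lemma}

\begin{proof}
Take two such quadruples $(a,b,c,d)$ and $(\bar a,\bar b,\bar c,\bar d)$, and a drawing for each.

Suppose first that $\max(b,\bar b)\le\min(c,\bar c)$. Let $I$ be the smallest interval containing $[a,b]$ and $[\bar a,\bar b]$, and let $J$ be the smallest one containing $[c,d]$ and $[\bar c,\bar d]$. These are light and $I\le J$. If an arc of a vertex $v$ were used by different halves in the two drawings, then the same would hold for its other arc, whether $v$ is long or short. This contradicts Lemma~\ref{lem:gap}. So every arc used by the first half meets both $[a,b]$ and $[\bar a,\bar b]$. The interval $[\min(a,\bar a),\min(b,\bar b)]$ contains one of these two, and we can clamp the first half of the first drawing to it. We treat its second half in the same way.

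Otherwise, by symmetry, $c<\bar b$. Then $\sigma=\sigma'$, and the minimum is $(\min(a,\bar a),b,c,\min(d,\bar d))$. Keep the first half of the first drawing. Each arc used by its second half meets $[c,d]$, and by the second drawing it also meets $[\bar a,\bar d]$. Thus it meets $[c,\min(d,\bar d)]$, and we clamp the second half to this interval.
\end{proof}

\subsection{A Node with Two Possible Places}\label{sec:two}

The next lemma is the source of the threshold $1/4$.

\begin{lemma}\label{lem:types}
Let $K_1\le K_2\le K_3\le K_4$ be light intervals divided into two pairs, and suppose that $U$ fits both pairs. Fix a drawing for each pair. Then every bounded vertex $v\in U$ is long. Let $x_i\in K_i$ be its four positions in the two drawings, and put $\Delta_v=(x_2-x_1)+(x_4-x_3)$. Then $v$ has one of two types.
\begin{itemize}
\item Type 1: one arc of $v$ contains $[x_1,x_2]$, the other contains $[x_3,x_4]$, and $\Delta_v<1/2$.
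\item Type 2: one arc of $v$ contains $[x_2,x_3]$, the other contains $[x_4,x_1+1]$, and $\Delta_v>1/2$.
\end{itemize}
If $K_1$ is paired with $K_4$, only type 1 occurs. If $K_1$ is paired with $K_2$, only type 2 occurs. Moreover, for $t,u\in Y$, the node $U$ fits $(\{t\},\{u\})$ in each of the following cases:
\begin{enumerate}
\item[(i)] no vertex has type 2, $K_1\le\{t\}\le K_2$ and $K_3\le\{u\}\le K_4$;
\item[(ii)] no vertex has type 1, $\{t\}\le K_1$ and $K_2\le\{u\}\le K_3$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $v$ were short, then in each pair some interval would meet both its arcs, contrary to Lemma~\ref{lem:gap}. So $v$ is long. Its two positions in one drawing lie in different arcs, so each arc receives two of $x_1,\dots,x_4$. Disjoint arcs cannot interleave. Therefore the arcs divide the indices either as $\{1,2\},\{3,4\}$ or as $\{2,3\},\{4,1\}$. The first division is impossible when $K_1$ is paired with $K_2$, and the second when $K_1$ is paired with $K_4$.

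Each arc avoids the two positions of the other one, so it contains the closed arc named in the statement. A closed arc inside an open arc of length at most $1/4$ is shorter than $1/4$. The two closed arcs have total length $\Delta_v$ in type 1, and $1-\Delta_v$ in type 2. This gives the inequalities.

In (i) and (ii), every bounded vertex has $t$ in one arc and $u$ in the other. Since these vertices are long, we may put the first half of any share at $t$ and the second half at $u$.
\end{proof}

\subsection{A Component with Two Possible Places}\label{sec:components}

A component of $G$ is \emph{flat} on an interval $[a,b]$ if it has a drawing that uses only the positions $a$ and $b$.

\begin{lemma}\label{lem:flat}
If a component has a drawing in $[a,b]$ and a drawing avoiding $(a,b)$, then it is flat on $[a,b]$.
\end{lemma}

\begin{proof}
We may assume that $a<b$ and that the component has a bounded vertex. Each of its arcs meets both $[a,b]$ and the complement of $(a,b)$, so it contains $a$ or $b$. The two arcs of a vertex are disjoint, so each contains exactly one of $a$ and $b$. All these arcs lie in $(a-\frac14,a+\frac14)\cup(b-\frac14,b+\frac14)$. Two open semicircles do not cover the circle, so some point $p\ne a,b$ lies in none of the arcs.

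Of the two closed arcs with ends $a$ and $b$, take the one containing $p$. One of the two drawings lies in it. Slide each position of this drawing away from $p$ until it reaches $a$ or $b$. The cyclic order is preserved. Consider an arc used by a position that slides to $a$. If it did not contain $a$, it would contain $b$ and hence $p$. So the position ends in its arc, and the same holds for positions sliding to $b$. A cyclic shift of the word gives the required drawing.
\end{proof}

\begin{lemma}\label{lem:core}
Suppose that a component $C$ has a bounded vertex and can be drawn in a light interval. Then one of the light intervals in which $C$ can be drawn is contained in all the others. It has positive length.
\end{lemma}

\begin{proof}
Let $K$ and $K'$ be two such intervals. By Lemma~\ref{lem:gap}, they intersect, so they lie in one sector. Every arc of $C$ meets both of them, and therefore meets $K\cap K'$. By clamping, $C$ can be drawn in $K\cap K'$. So the family is closed under intersections. The length is positive because a bounded vertex needs two distinct positions.
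\end{proof}

We call this smallest interval the \emph{core} of $C$.

\section{Algorithm}\label{sec:algorithm}

\heading{Overview.}
For a connected graph, we compute the tables from the leaves of the split tree up. Case~I treats prime nodes, and Case~II treats complete graphs and stars. In Section~\ref{sec:disconnected}, a second dynamic program places the components relative to each other. To \emph{guess} an object means to try all of its polynomially many possibilities.

The table of a leaf is read off from its bounds. Let $U$ be an inner node with children $U_1,\dots,U_m$ whose tables are known, and fix a pair $I\le J$. An \emph{arrangement} consists of a word $0\omega0\omega'$ representing $\Gamma_U$ and of pairs $(I_i,J_i)\in T(U_i)$ with the following properties. When $I_i$ is assigned to the first occurrence of $i$ and $J_i$ to the second, the $2m$ intervals are ordered by $\le$ as in $\omega\omega'$. The intervals of $\omega$ lie in $I$, and those of $\omega'$ lie in $J$. By the definition of shares, $U$ fits $(I,J)$ if and only if an arrangement exists.

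\subsection{Case I: A Prime Node}

\begin{lemma}\label{lem:prime}
If $\Gamma_U$ is prime, the existence of an arrangement can be decided in polynomial time.
\end{lemma}

\begin{proof}
Guess one of the at most four words $0\omega0\omega'$. The $4m$ unknown ends of the intervals form a non-decreasing sequence. Guess the sector of every unknown, for which there are $O(m^2)$ possibilities. At most two children now have a heavy interval, and we guess their pairs from their tables.

The remaining constraints are restrictions on single unknowns, inequalities between consecutive unknowns, and the tables of the other children restricted to the guessed sectors. All of them are closed under coordinatewise minimum, the last ones by Lemma~\ref{lem:min}.

Such a system is solved by the method of Jeavons and Cooper~\cite{JC}. Keep a set of possible values for each unknown. Repeatedly delete a value if some constraint on this unknown has no tuple of remaining values that uses it. No solution is lost. If no set becomes empty, then the least remaining values form a solution. Indeed, for each unknown of a constraint there is a tuple attaining its least value, and the minimum of these tuples satisfies the constraint.
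\end{proof}

\subsection{Case II: A Complete Graph or a Star}

Here we also have to find the order of the children, which we refer to by their indices. The words $0\omega0\omega'$ representing $\Gamma_U$ are listed in the following table, where $\pi z\rho$ ranges over the permutations of the children. In the first two rows, any child may play the role of $z$.

\begin{center}
\begin{tabular}{l|ll|ll}
$\Gamma_U$ & $\omega$ & $\omega'$ & first track & second track\\ \hline
complete graph & $\pi z\rho$ & $\pi z\rho$ & $(L_1,L_3)$ & $(L_2,L_4)$\\
star with center $0$ & $\pi z\rho$ & $\rho^R z\pi^R$ & $(L_1,L_4)$ & $(L_2,L_3)$\\
star with center $z$ & $\pi z\pi^R$ & $\rho z\rho^R$ & $(L_1,L_2)$ & $(L_3,L_4)$
\end{tabular}
\end{center}

\heading{Tracks and Slots.}
Guess $z$ and a pair $(I_z,J_z)\in T(U_z)$ with $I_z\subseteq I$ and $J_z\subseteq J$. What remains of $I$ and $J$ are the intervals
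\[
L_1=[\min I,\min I_z],\quad L_2=[\max I_z,\max I],\quad
L_3=[\min J,\min J_z],\quad L_4=[\max J_z,\max J].
\]
They form two \emph{tracks} as shown in the table. The first track hosts $\pi$ and the second hosts $\rho$.

A \emph{cut} of a track $(L,L')$ is a pair of positions $(t,u)\in L\times L'$. If $\Gamma_U$ is complete, we write $(t,u)\preceq(t',u')$ when $t\le t'$ and $u\le u'$. If $\Gamma_U$ is a star, we write it when $t\le t'$ and $u\ge u'$. Each track has a first and a last cut in this order.

A \emph{slot} is a pair of cuts $(t,u)\preceq(t',u')$ of one track, called its \emph{start} and its \emph{end}. It corresponds to a pair of intervals, one with ends $t,t'$ and the other with ends $u,u'$. The slot is light if both these intervals are light, and heavy otherwise. A slot is \emph{before} a cut $\kappa$ of its track if its end is $\preceq\kappa$, and \emph{after} $\kappa$ if its start is $\succeq\kappa$.

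A \emph{schedule} gives each child other than $z$ a slot from its table, so that the slots used in each track can be listed with each one before the start of the next. Every schedule yields an arrangement.

\heading{Options.}
Next, guess at most two \emph{special} children other than $z$, and for each of them a heavy slot from its table. This slot is the only \emph{option} of the special child. The options of any other child $e\ne z$ are all light slots, in either track, that belong to $T(U_e)$. A child \emph{collapses} at a cut $\kappa$ if the slot that starts and ends at $\kappa$ is one of its options. It is \emph{loose} if it collapses at the first or the last cut of a track.

Suppose that an arrangement exists. Enlarge its intervals until they cover $I$ and $J$, keeping their order. The enlarged pairs are still in the tables. If $\Gamma_U$ is complete, choose as $z$ the first child at which the running sum of the lengths $|I_i|+|J_i|$ reaches $(|I|+|J|)/2$. Since $|I|+|J|\le1$, we get
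\begin{equation}\label{eq:balance}
|L_1|+|L_3|\le\tfrac12\qquad\text{and}\qquad |L_2|+|L_4|\le\tfrac12 .
\end{equation}
The algorithm therefore considers only guesses satisfying~\eqref{eq:balance} when $\Gamma_U$ is complete.

In all three cases, the arrangement gives each child other than $z$ a slot, which we call its \emph{true slot}. The true slots of a track lead from its first cut to its last one, each starting where the previous one ends. At most two of them are heavy. A guess is \emph{correct} if it agrees with this arrangement on $z$, on $(I_z,J_z)$ and on the heavy slots. For a correct guess, every true slot is an option.

\heading{Time.}
When $\Gamma_U$ is complete, the \emph{time} of a cut $(t,u)$ is $t+u$ in the first track, and $t+u-\frac12$ in the second. The direction of a chord is determined by the sum of its endpoints. So two cuts of different tracks with equal times correspond to perpendicular chords.

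\begin{lemma}\label{lem:options}
Let $O$ and $O'$ be options of a child $e$.
\begin{enumerate}
\item[(a)] If they lie in the same track, $O$ is before a cut $\kappa$ and $O'$ is after $\kappa$, then $e$ collapses at $\kappa$.
\item[(b)] If they lie in different tracks and $e$ is not loose, then $\Gamma_U$ is complete, and each of the two options starts at a strictly earlier time than the other one ends.
\end{enumerate}
\end{lemma}

\begin{proof}
A special child has only one option, and the start and the end of this option differ. So $e$ is not special in either part. The intervals of $O$ and $O'$ are thus light. They can be listed as $K_1\le K_2\le K_3\le K_4$, and we apply Lemma~\ref{lem:types} to $U_e$.

(a) If $\Gamma_U$ is a star, then $K_1$ is paired with $K_4$. If $\Gamma_U$ is complete, then~\eqref{eq:balance} gives $\Delta_v\le\frac12$ for every bounded $v\in U_e$. In both cases no vertex has type 2, and (i) applies to $\kappa$.

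(b) Let $O$ lie in the first track. If no vertex has type 2, then $K_1$ is not paired with $K_2$ or there is no bounded vertex at all. In the former case (i) applies to the last cut of the first track, and in the latter $e$ collapses at every cut. Similarly, suppose that there is a bounded vertex and none has type 1. Then $K_1$ is not paired with $K_4$, and (ii) applies to the first cut of the first track.

Since $e$ is not loose, both types occur. So $K_1$ is paired with $K_3$, which means that $\Gamma_U$ is complete, $O=(K_1,K_3)$ and $O'=(K_2,K_4)$. For each bounded vertex, the number $x_1+x_3$ lies between the start time and the end time of $O$. The number $x_2+x_4-\frac12$ lies between those of $O'$. For a vertex of type 1, the second number is smaller than the first, and for a vertex of type 2 it is larger. This gives both inequalities.
\end{proof}

\heading{The Sweep.}
We fill the two tracks simultaneously. Lemma~\ref{lem:options} will let us recover the set of children placed so far from the last slot used in each track.

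A \emph{state} is a tuple $\Sigma=(S_1,e_1,S_2,e_2)$, where $S_i$ is a slot of the $i$-th track, and $e_i$ is either undefined or a child having $S_i$ as an option. The set $D(\Sigma)$ consists of
\begin{itemize}
\item all loose children,
\item the children $e_1$ and $e_2$, if defined, and
\item all children having an option before the start of $S_1$ or before the start of $S_2$.
\end{itemize}
In the \emph{initial state}, each $S_i$ starts and ends at the first cut of its track, and each $e_i$ is undefined. Its set $D$ consists exactly of the loose children. A state is \emph{final} if its set $D$ contains all children other than $z$.

A \emph{move} from $\Sigma$ to $\Sigma'$ replaces one pair $(S_i,e_i)$ by a pair $(S,e)$, where $S$ is an option of $e$ that starts at the end $\kappa$ of $S_i$. The move is \emph{legal} if every child in $D(\Sigma')\setminus D(\Sigma)$ other than $e$ collapses at $\kappa$.

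\begin{lemma}\label{lem:sweep}
An arrangement exists if and only if, for some guess, a final state can be reached from the initial state by legal moves.
\end{lemma}

\begin{proof}
Suppose that a final state is reached. Put each loose child at an extreme cut at which it collapses. For every other child except $z$, consider the first move that adds it to $D$. If it is the child $e$ of this move, give it the slot $S$. Otherwise, let it collapse at the cut $\kappa$ of this move. The result is a schedule.

Conversely, take an arrangement and a correct guess. Merge the true slots of the two tracks into one list, keeping the order within each track. If $\Gamma_U$ is complete, do this so that the start times are non-decreasing. Perform one move for each true slot and its child, in the order of the list. Every child whose true slot has been used belongs to $D$, because it is $e_1$ or $e_2$, or its true slot is before the start of the current slot of its track. In particular, the last state is final.

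It remains to check that each move is legal. Let it use the slot $S$ with start $\kappa$ and child $e$, and let $f\ne e$ be in $D(\Sigma')\setminus D(\Sigma)$. Then $f$ is not loose, and it has an option $O$ before $\kappa$ in the track of $S$. Its true slot $O'$ has not been used, so it comes after $S$ in the list.

Suppose that $O'$ lies in the other track. By Lemma~\ref{lem:options}(b), $\Gamma_U$ is complete. But the end time of $O$ is at most the time of $\kappa$, which is at most the start time of $O'$ by the order of the list. This contradicts Lemma~\ref{lem:options}(b). So $O'$ lies in the track of $S$, after $\kappa$. By Lemma~\ref{lem:options}(a), $f$ collapses at $\kappa$.
\end{proof}

\begin{proposition}\label{prop:connected}
For a connected graph $G$ and any set $Y$ of positions, the existence of a drawing can be decided in time polynomial in $n$ and $|Y|$.
\end{proposition}

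\begin{proof}
The case of one vertex is trivial, and we reject $G$ if it is not a circle graph. Guess the first letter $r$ of the word and root the split tree at $r$. There are $O(n)$ nodes, each with at most $|Y|^4$ pairs to test. Each test takes polynomial time by Lemma~\ref{lem:prime} or by Lemma~\ref{lem:sweep}, since the sweep has $O(m^2|Y|^8)$ states for each guess. By Proposition~\ref{prop:split}(a), a drawing starting with $r$ exists if and only if there are positions $p\le q$, respecting the bounds of $r$ if it has any, such that $V(G)\setminus\{r\}$ fits $([p,q],[q,\max Y])$.
\end{proof}

\subsection{Dealing with Disconnected Graphs}\label{sec:disconnected}

Unlike pre-drawn chords, bounds do not tell us how the components are nested, so we cannot treat the components one at a time.

For an interval $K$, let $\calC(K)$ be the set of components that have a drawing in $K$. Let $\calN(K)$ consist of those members of $\calC(K)$ that are not flat on $K$. Every member of $\calN(K)$ has a bounded vertex. These sets, and hence all cores, are computed by applying Proposition~\ref{prop:connected} to subsets of $Y$.

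We call $K$ \emph{good} if the union of all components in $\calC(K)$ has a drawing in $K$. We make two observations.
\begin{enumerate}
\item[(G1)] A component flat on $K$ can be added to any drawing of other components in $K$. We put its letters at $\min K$ in front of the word and its remaining letters behind it. In particular, $K$ is good if $\calN(K)=\emptyset$.
\item[(G2)] Every subinterval $H$ of a good light interval $K$ is good. We restrict the drawing of $\calC(K)$ to $\calC(H)$ and clamp it to $H$.
\end{enumerate}

Suppose that $\calN(K)\ne\emptyset$. A \emph{choice} consists of a component $Q\in\calN(K)$ and at most two heavy subintervals of $K$. Consider the components of $\calN(K)\setminus\{Q\}$ that can be drawn in none of the chosen intervals. If one of them has no core, the choice fails. Otherwise, take their cores, and replace two of them by their union as long as some two have intersecting interiors. The resulting intervals, together with the chosen heavy ones, are the \emph{holes}. The choice \emph{succeeds} if
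\begin{itemize}
\item the holes are good proper subintervals of $K$ with pairwise disjoint interiors, and
\item $Q$ has a drawing in $K$ that avoids the interiors of the holes.
\end{itemize}

\begin{lemma}\label{lem:holes}
An interval $K$ with $\calN(K)\ne\emptyset$ is good if and only if some choice succeeds.
\end{lemma}

\begin{proof}
Suppose that a choice succeeds. Assign each component of $\calN(K)\setminus\{Q\}$ to a hole in which it can be drawn. Since the holes are good, the components assigned to a hole $H$ have a joint drawing in $H$. Insert this drawing into the drawing of $Q$, after the letters at positions up to $\min H$ and before the remaining letters. Holes inserted at the same place are taken from left to right. The positions stay non-decreasing, and no new alternation arises. By (G1), $K$ is good.

Conversely, take a joint drawing of $\calN(K)$ in $K$. Let $Q$ be the component of its first letter, and let $y_1\le\dots\le y_s$ be the positions of $Q$. We call the intervals $[y_1,y_2],\dots,[y_{s-1},y_s],[y_s,\max K]$ \emph{pockets}. Components do not interleave, so every other component is drawn in a single pocket. Since $Q$ is not flat on $K$, it has a position in the interior of $K$. Hence all pockets are proper subintervals of $K$.

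Every pocket $P$ is good. Indeed, a member of $\calC(P)$ that is not drawn in $P$ is flat on $K$, equals $Q$, or is drawn in another pocket. In each case it has a drawing avoiding the interior of $P$. It is therefore flat on $P$ by Lemma~\ref{lem:flat}, and (G1) applies.

Now choose $Q$ and the heavy pockets, of which there are at most two. Each component whose core is needed is drawn in a light pocket. By Lemma~\ref{lem:core}, its core exists and lies in this pocket. Cores with intersecting interiors lie in the same pocket. So every remaining hole is a subinterval of a light pocket, and it is good by (G2). The holes have disjoint interiors, and the given drawing of $Q$ avoids them. The choice succeeds.
\end{proof}

\subsection{Analysis of the Algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Make the arcs open and choose $Y$ with $|Y|\le4n+3$ as in Section~\ref{sec:prelim}. Process the $O(n^2)$ intervals by increasing length, and decide which are good by (G1) and Lemma~\ref{lem:holes}. Each interval has polynomially many choices. A choice is tested by looking up shorter intervals and by one application of Proposition~\ref{prop:connected} to $Q$, using the positions of $K$ outside the interiors of the holes. Finally, let $K_0=[\min Y,\max Y]$. The graph $G$ has a drawing if and only if all its components belong to $\calC(K_0)$ and $K_0$ is good. All steps are constructive, so we also obtain a representation when one exists.
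\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:perm}]
Only the order of points on each line matters. So we may restrict the two lines to closed segments containing all finite ends of the bounds in their interiors. A vertex without bounds gets the whole segments as its bounds. Map the segments onto two disjoint arcs of length $1/4$, one clockwise and the other counterclockwise. Segments between the lines become chords between the arcs, with the same crossings. The resulting instance satisfies the assumptions of Theorem~\ref{thm:main}.
\end{proof}

\section{Hardness of Bounded Representations}\label{sec:hardness}

The problem is in \NP, since a solution is described by the cyclic order of the endpoints and the ends of the arcs, with ties allowed.

Both reductions use the following picture. Take two disjoint arcs, each with a coordinate increasing clockwise. A chord joining them is a point $p=(x(p),y(p))$ of the plane. We write $p<q$ or $p\le q$ when the inequality holds in both coordinates. Two chords cross exactly when their points are comparable.

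Suppose that such chords represent a complete multipartite graph. If $p,p'$ lie in one part and $q$ in another, then $p<q$ implies $p'<q$, since otherwise $p<q<p'$. Hence the parts are linearly ordered. We write $E<F$ if every point of the part $E$ is smaller than every point of the part $F$.

\begin{proof}[Proof of Theorem~\ref{thm:long}]
Satisfiability is \NP-complete for formulas in which each clause has two or three literals and each variable occurs at most three times~\cite{Tovey}. After eliminating variables that occur with only one sign, and negating some of the others, each variable has one negative occurrence and one or two positive ones.

\emph{The graph.} It is complete multipartite, with a part $\{g_e,h_e\}$ for each occurrence $e$ of a literal and with two further parts of size one. The chords of these two vertices are fixed, by single-point arcs, to $\{\frac18,\frac58\}$ and $\{\frac38,\frac78\}$. They cut the circle into quadrants $0,1,2,3$, where quadrant $i$ is centered at $i/4$. We give the point $\langle i,s\rangle=i/4+\eta s$ of quadrant $i$ the coordinate $s$, where $\eta>0$ is chosen below.

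Every other chord crosses both fixed ones. So for some $i\in\{0,1\}$ it joins the quadrants $i$ and $i+2$, and we view it as a point of \emph{plane $i$}. Chords in different planes cross. Hence $g_e$ and $h_e$ lie in the same plane.

\emph{The bounds.} Each occurrence $e$ will get four points $P^0_e,R^0_e,P^1_e,R^1_e\in[0,M]^2$, where $M$ is linear in the size of the formula. Its vertices get the clockwise arcs
\begin{align*}
g_e:&\quad [\langle0,x(P^0_e)\rangle,\langle1,x(R^1_e)\rangle]
 \quad\text{and}\quad [\langle2,y(P^0_e)\rangle,\langle3,y(R^1_e)\rangle],\\
h_e:&\quad [\langle1,x(P^1_e)\rangle,\langle2,y(R^0_e)\rangle]
 \quad\text{and}\quad [\langle3,y(P^1_e)\rangle,\langle0,x(R^0_e)\rangle].
\end{align*}
Choose $\eta$ so that $\eta M$ is a fixed positive rational smaller than $\min(\frac18,\lambda-\frac14)$. Then the instance is separated and all arcs have length at most $\lambda$.

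In plane $0$, the bounds say that $g_e\ge P^0_e$ and $h_e\le R^0_e$. In plane $1$, they say that $h_e\ge P^1_e$ and $g_e\le R^1_e$. Thus, to place $e$ in plane $i$ means to choose two incomparable points, one at least $P^i_e$ and the other at most $R^i_e$. Writing $e$ also for its part, we get for any two occurrences in plane $i$ that
\begin{equation}\label{eq:order}
e<f\quad\Longrightarrow\quad P^i_e<R^i_f .
\end{equation}

Plane $0$ has a gadget for each clause and plane $1$ has a gadget for each variable. We describe each gadget inside $[0,9]^2$ and translate the $j$-th gadget of a plane by $(10j,10j)$. Points in the squares of different gadgets are then comparable.

\emph{Variables.} The negative occurrence gets $P^1=(5,0)$ and $R^1=(0,5)$. The first positive occurrence gets $P^1=(2,1)$ and $R^1=(1,2)$. The second one, if present, gets $P^1=(4,3)$ and $R^1=(3,4)$. By~\eqref{eq:order}, the negative occurrence cannot lie in plane $1$ together with a positive one. On the other hand, we can place either the negative occurrence or all positive ones, by putting each at its own points $P^1$ and $R^1$.

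\emph{Clauses.} We construct the gadget so that every proper subset of the occurrences of the clause can be placed in its square, while all of them together cannot be placed in plane $0$. For a clause of size two, both occurrences get $P^0=(1,0)$ and $R^0=(0,1)$, and~\eqref{eq:order} excludes both orders. For a clause with occurrences $e_1,e_2,e_3$, we use the following points.
\[
\begin{array}{c|ccc}
 & e_1 & e_2 & e_3\\ \hline
P^0 & (0,7) & (6,0) & (4,0)\\
R^0 & (5,9) & (3,9) & (9,2)
\end{array}
\]
By~\eqref{eq:order}, none of $e_2<e_1$, $e_3<e_2$ and $e_1<e_3$ is possible. If all three occurrences were in plane $0$, we would get $e_1<e_2<e_3<e_1$, a contradiction. Any two of them can be placed as follows, where ``near $p$'' means at two incomparable points close to $p$:
\begin{itemize}
\item $e_1$ near $(1,7.5)$, and $e_2$ at $(6,8)$ and $(3,9)$;
\item $e_2$ at $(6,0)$ and $(3,1)$, and $e_3$ near $(8,1.5)$;
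\item $e_3$ near $(4.3,1)$, and $e_1$ near $(4.7,8)$.
\end{itemize}

\emph{Correctness.} In any solution, every clause has an occurrence in plane $1$, and no two occurrences in plane $1$ contradict each other. So the formula is satisfiable. Conversely, given a satisfying assignment, place the true occurrences in plane $1$ and the false ones in plane $0$, as described above. This is a solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:overlap}]
We reduce from 3-SAT with variables $1,\dots,k$ and three distinct variables in each clause. Put $M=10k+10$, and parametrize an arc of length less than $\min(\lambda,1)$ by $[0,2M]$. The graph is again complete multipartite. One part is a single vertex whose chord is fixed to $\{0,M\}$. All other vertices have their arcs inside $[0,2M]$. So their chords have endpoints $x\in(0,M)$ and $M+y\in(M,2M]$, and we view them as points $(x,y)$. Three kinds of conditions can be imposed on such a point:
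\begin{itemize}
\item ``$x\le a$ and $y\ge b$'', by the arcs $[0,a]$ and $[M+b,2M]$;
\item ``$x\ge a$ and $y\le b$'', by the arcs $[a,M]$ and $[M,M+b]$;
\item ``$x\ge a$ or $y\le b$'', by the arcs $[a,M+b]$ and $[0,2M]$.
\end{itemize}

\emph{Variables.} The coordinates in the gadget of variable $i$ are translated by $(10i,10i)$. The gadget has three parts $\{u,w\}$, $\{f^+\}$ and $\{f^-\}$, with the conditions
\[
\begin{array}{rlcrl}
u:& x\ge6\text{ or }y\le3, &\qquad& w:& x\le3\text{ and }y\ge6,\\
f^+:& x\le5\text{ and }y\ge8, && f^-:& x\le1\text{ and }y\ge4.
\end{array}
\]
The \emph{port} of the positive literal is the point $(4,7)$, and the port of the negative literal is $(2,5)$.

\emph{Clauses.} A clause whose literals have ports $p_1<p_2<p_3$ gets a part $\{c_1,c_2,c_3\}$ with
\[
c_1:\ x\ge x(p_1)\text{ and }y\le y(p_3),\qquad
c_j:\ x\ge x(p_j)\text{ or }y\le y(p_{j-1})\quad(j=2,3).
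\]

\emph{From a solution to an assignment.} We say that a clause \emph{uses} a port $p$ if its part has a point with $x\ge x(p)$ and a point with $y\le y(p)$. Every clause uses one of its own ports. Indeed, let $j$ be the least index for which some point of the part has $y\le y(p_j)$. Such an index exists because of $c_1$, and then $c_j$ has $x\ge x(p_j)$.

Suppose that a clause with part $E$ uses the positive port of a variable. Comparing with $x(w)\le3$ and $y(f^+)\ge8$, we get $\{u,w\}<E<\{f^+\}$, and so $x(u)<5$. Suppose that a clause with part $E'$ uses the negative port. Comparing with $x(f^-)\le1$ and $y(w)\ge6$, we get $\{f^-\}<E'<\{u,w\}$, and so $y(u)>4$. The two conclusions together violate the condition on $u$. Hence the literals with used ports can all be made true, and the formula is satisfied.

\emph{From an assignment to a solution.} Place the gadget of each variable as follows.
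\[
\begin{array}{c|cccc}
 & w & u & f^- & f^+\\ \hline
\text{true} & (0,6) & (0.5,3) & (1,6.5) & (5,8)\\
\text{false} & (3,9) & (6,8.5) & (1,4) & (2.5,8)
\end{array}
\]
In both rows the four conditions hold, and $u,w$ is the only incomparable pair. The port of the true literal is strictly comparable with all four points. For each clause, choose the port $p$ of a true literal. Every point with $x>x(p)$ and $y<y(p)$ satisfies all three conditions of the clause. In this region, close to $p$, place the clauses that chose $p$ as an increasing sequence of three-point antichains. This is a solution.
\end{proof}

\section{Conclusions}

For separated instances, Theorems~\ref{thm:main} and~\ref{thm:long} determine the complexity of $\brep(\CIRCLE)$ for every bound on the length of the arcs. The same configuration is responsible for both sides of the threshold: a piece of the graph containing chords of both types of Lemma~\ref{lem:types}. For arcs of length at most $1/4$, its two possible places overlap in time, so the sweep considers them together. Any additional length allows the two places to be chosen independently.

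The running time of our algorithm is a polynomial of large degree, and we have not tried to reduce it. For arcs of length $0$, the algorithms of~\cite{CFK,BRS} are much faster.

\begin{question}
Can the instances of Theorem~\ref{thm:main} be solved in time $O(n^3)$?
\end{question}

Both of our reductions produce dense graphs with large cliques.

\begin{question}
What is the complexity of $\brep(\CIRCLE)$ for trees with arbitrary bounds? For separated instances of bounded clique number, is the threshold larger than $1/4$?
\end{question}

\begin{thebibliography}{99}

\bibitem{BKO} M.~Balko, P.~Klav\'ik, and Y.~Otachi. Bounded representations of interval and proper interval graphs. In \emph{ISAAC 2013}. arXiv:1309.1248.

\bibitem{Bouchet} A.~Bouchet. Reducing prime graphs and recognizing circle graphs. \emph{Combinatorica} 7:243--254, 1987.

\bibitem{BRS} G.~Br\"uckner, I.~Rutter, and P.~Stumpf. Extending partial representations of circle graphs in near-linear time. \emph{Algorithmica}, 2024. doi:10.1007/s00453-024-01216-5.

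\bibitem{CFK} S.~Chaplick, R.~Fulek, and P.~Klav\'ik. Extending partial representations of circle graphs. \emph{J. Graph Theory} 91(4):365--394, 2019. arXiv:1309.2399.

\bibitem{CL} S.~V. Chmutov and S.~K. Lando. Mutant knots and intersection graphs. \emph{Algebr. Geom. Topol.} 7:1579--1598, 2007.

\bibitem{Courcelle} B.~Courcelle. Circle graphs and monadic second-order logic. \emph{J. Applied Logic} 6:416--442, 2008.

\bibitem{Cunningham} W.~H. Cunningham. Decomposition of directed graphs. \emph{SIAM J. Algebraic Discrete Methods} 3:214--228, 1982.

\bibitem{EI} S.~Even and A.~Itai. Queues, stacks and graphs. In \emph{Theory of Machines and Computations}, pages 71--86. Academic Press, 1971.

\bibitem{FRSZ} J.~Fiala, I.~Rutter, P.~Stumpf, and P.~Zeman. Extending partial representations of circular-arc graphs. In \emph{WG 2022}. arXiv:2108.13076.

\bibitem{GSH} C.~P. Gabor, K.~J. Supowit, and W.-L. Hsu. Recognizing circle graphs in polynomial time. \emph{J. ACM} 36:435--473, 1989.

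\bibitem{GPTC} E.~Gioan, C.~Paul, M.~Tedder, and D.~Corneil. Practical and efficient circle graph recognition. \emph{Algorithmica} 69:759--788, 2014. arXiv:1104.3284.

\bibitem{JC} P.~G. Jeavons and M.~C. Cooper. Tractable constraints on ordered domains. \emph{Artificial Intelligence} 79:327--339, 1995.

\bibitem{KKKW} P.~Klav\'ik, J.~Kratochv\'il, T.~Krawczyk, and B.~Walczak. Extending partial representations of function graphs and permutation graphs. In \emph{ESA 2012}. arXiv:1204.6391.

\bibitem{KKORSSV} P.~Klav\'ik, J.~Kratochv\'il, Y.~Otachi, I.~Rutter, T.~Saitoh, M.~Saumell, and T.~Vysko\v{c}il. Extending partial representations of proper and unit interval graphs. \emph{Algorithmica} 77:1071--1104, 2017. arXiv:1207.6960.

\bibitem{KKV} P.~Klav\'ik, J.~Kratochv\'il, and T.~Vysko\v{c}il. Extending partial representations of interval graphs. In \emph{TAMC 2011}.

\bibitem{Naji} W.~Naji. Reconnaissance des graphes de cordes. \emph{Discrete Math.} 54:329--337, 1985.

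\bibitem{PR} C.~Paul and I.~Rutter. Circle graphs can be recognized in linear time. In \emph{STACS 2026}. arXiv:2512.23492.

\bibitem{Tovey} C.~A. Tovey. A simplified NP-complete satisfiability problem. \emph{Discrete Appl. Math.} 8:85--89, 1984.

\end{thebibliography}

\end{document}
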